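\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\pp}{{\mathbb P}}
\DeclareMathOperator{\area}{Area}

\begin{document}

\title[Eigenvalues of two-forms on non-orientable surfaces]
{On sharp eigenvalue bounds for two-forms on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 58J50, 14P25, 30F50, 55M20}

\begin{abstract}
Hersch found the best bound for the first eigenvalue of a sphere of given area, and Yang and Yau found a bound in every genus which in general is not sharp. On a non-orientable surface, the Laplacian on two-forms has a spectrum of its own. We show that on the surface with $k$ crosscaps, the supremum of its $j$-th eigenvalue times the area is exactly $4\pi(k+2j-2)$, for every $k$ and for $j\le 4$. For $j\ge5$ we prove only that it lies between this number and $4\pi(k+3j-4)$.
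\end{abstract}

\maketitle

\section{Introduction}

Let $N_k$ denote the closed non-orientable surface which is the connected sum of $k\ge1$ projective planes. Its orientation cover $X$ is a connected surface of genus $g=k-1$. The deck transformation $\sigma$ has no fixed points and reverses orientation. A function $f$ on $X$ is called {\it odd} if $f\circ\sigma=-f$.

Give $N_k$ a smooth Riemannian metric, and lift it to $X$. A two-form on $N_k$ pulls back to $f\,dA$ with $f$ odd, and the Hodge Laplacian acts on $f$ as $-\Delta$, where $\Delta=\operatorname{div}\operatorname{grad}$. No non-zero constant is odd, so the eigenvalues on two-forms may be listed as
$$
0<\mu_1\le\mu_2\le\cdots.
$$
These are also the eigenvalues on coexact one-forms. Together with the eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ on functions, they account for the non-zero Hodge spectrum of $N_k$. (On an orientable surface, the Hodge star reduces everything to functions.) The product of an eigenvalue and the area is unchanged by scaling, and we put
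$$
M_j(k)=\sup\ \mu_j\cdot\area(N_k),
$$
the supremum being taken over all smooth metrics.

In 1970, Hersch \cite{He} proved that $\lambda_1\cdot\area\le8\pi$ on the sphere. His test functions were the three coordinates of a conformal map to the round sphere. In 1980, Yang and Yau \cite{YY} used branched covers in the same way to treat all orientable surfaces. Tanno \cite{Ta} asked whether the first eigenvalue on forms is likewise bounded in terms of the volume. Gentile and Pagliara \cite{GP} showed that it is not, for $p$-forms on $n$-manifolds with $2\le p\le n-2$.

In dimension two, the part of Tanno's problem which is not a problem about functions concerns the $\mu_j$. Is $M_j(k)$ finite? If so, what is its value, and which metrics attain it? We answer the first question for all $(j,k)$, and the others for $j\le4$ and all $k$. We do not determine $M_j(k)$ for $j\ge5$.

\section{What is known about the best constants}

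The earlier work concerns functions. After Hersch, the supremum of $\lambda_1\cdot\area$ was found one surface at a time: for the projective plane by Li and Yau \cite{LY}, for the torus by Nadirashvili \cite{Na}, for the Klein bottle in \cite{JNP,EGJ}, and for genus two by Nayatani and Shoda \cite{NS}. Karpukhin \cite{Ka1} extended the Yang--Yau inequality to functions on $N_k$.

For higher eigenvalues on orientable surfaces, Korevaar \cite{Ko} and Hassannezhad \cite{Ha} gave bounds with constants which are not sharp. The supremum of $\lambda_j\cdot\area$ is $8\pi j$ on the sphere \cite{KNPP} and $4\pi(2j+1)$ on the projective plane \cite{Ka2}. In both cases it is approached by round surfaces joined along thin necks, and our examples are of the same kind. Eigenvalue optimization in the presence of symmetries is studied in \cite{KKMS}. We know of no previous determination of $M_j(k)$ for any $k\ge2$.

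\section{Quaternionic line bundles and a new theorem}

\begin{theorem}
Suppose $k\ge1$. If $1\le j\le4$, then
$$
M_j(k)=4\pi(k+2j-2),
$$
and the supremum is attained only when $j=k=1$ and the metric is round. If $j\ge5$, then
$$
4\pi(k+2j-2)\le M_j(k)\le4\pi(k+3j-4).
$$
\end{theorem}

The upper bounds rest on two lemmas. The first produces a large family of odd test functions, and the second finds members of this family orthogonal to the low eigenfunctions. As in \cite{YY} and \cite{BLY}, the test functions are Hermitian products of holomorphic sections. Here, however, we do not divide by their length, so the orthogonality conditions remain quadratic.

A metric on $N_k$ makes $X$ a Riemann surface on which $\sigma$ is antiholomorphic; that is, a real algebraic curve without real points. A holomorphic line bundle $L$ on $X$ is called {\it quaternionic} if $\sigma$ has an antiholomorphic lift $J$ to $L$ which is antilinear on the fibers and satisfies $J^2=-1$. Quaternionic line bundles exist in every degree $d\equiv g+1\pmod2$. This goes back to Witt \cite{Wi}; see \cite[\S2]{GH} and \cite{BHH}. We let $J$ act on sections by $(J\psi)(x)=J(\psi(\sigma x))$.

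Fix such an $L$, and give it a Hermitian metric of constant curvature, linear in the first variable. Thus, away from the zeros of a holomorphic section $\psi$,
\begin{equation}\label{curv}
\Delta\log|\psi|^2=-2B,\qquad B=\frac{2\pi d}{\area(X)}=\frac{\pi d}{\area(N_k)}.
\end{equation}
This metric is unique up to a constant factor, so $J$ multiplies lengths by a constant. Since $J^2=-1$, the constant is $1$, and $\langle Ja,Jb\rangle=\langle b,a\rangle$.

\begin{lemma}
Suppose $0\ne\psi\in H^0(X,L)$, and let
$$
\rho=|\psi|^2+|J\psi|^2,
$$
$$
U=\bigl(2\operatorname{Re}\langle\psi,J\psi\rangle,\ 2\operatorname{Im}\langle\psi,J\psi\rangle,\ |\psi|^2-|J\psi|^2\bigr).
$$
Then the components of $U$ are odd, and
\begin{equation}\label{energy}
\int_X|dU|^2=4B\int_X|U|^2-3\int_X|d\rho|^2.
\end{equation}
\end{lemma}

\begin{proof}
For any two sections we have $\psi(\sigma x)=-J((J\psi)(x))$ and $(J\psi')(\sigma x)=J(\psi'(x))$. Hence
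\begin{equation}\label{odd}
\langle\psi,J\psi'\rangle\circ\sigma=-\langle\psi',J\psi\rangle,\qquad
|\psi|\circ\sigma=|J\psi|,
\end{equation}
and $U$ is odd.

We have $|U|=\rho$ and $U=\rho\phi$, where $\phi:X\to S^2$ is the meromorphic function $F=\psi/J\psi$ followed by inverse stereographic projection. In a local conformal coordinate,
$$
\Delta\log(1+|F|^2)=\frac{4|F'|^2}{(1+|F|^2)^2}=\frac12|d\phi|^2,
$$
and the equality of the outer terms is conformally invariant. Since $\rho=|J\psi|^2(1+|F|^2)$, it follows from \eqref{curv} that, off a finite set,
\begin{equation}\label{logrho}
\Delta\log\rho=\tfrac12|d\phi|^2-2B.
\end{equation}
Now $\rho$ is smooth and $\rho^2\Delta\log\rho=\rho\Delta\rho-|d\rho|^2$. Multiplying \eqref{logrho} by $2\rho^2$ and integrating, we obtain
$$
\int_X\rho^2|d\phi|^2=4B\int_X\rho^2-4\int_X|d\rho|^2.
$$
Finally, $|dU|^2=|d\rho|^2+\rho^2|d\phi|^2$, because $|\phi|=1$.
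\end{proof}

Next, let $W$ be a complex vector space of dimension $2m$ with an antilinear map $J$ satisfying $J^2=-1$. Then $J$ induces a free involution on the complex projective space $\pp(W)$. Let $\mathcal S$ be the real vector space of symmetric complex bilinear forms $A$ on $W$ for which
\begin{equation}\label{real}
A(J\psi,J\psi')=-\overline{A(\psi,\psi')}.
\end{equation}
For $A\in\mathcal S$, the number $A(\psi,J\psi)$ is real. It is multiplied by $|c|^2$ when $\psi$ is replaced by $c\psi$, and it changes sign when $\psi$ is replaced by $J\psi$.

We use three facts from topology; spheres carry the antipodal involution.
\begin{itemize}
\item[(a)] There is no equivariant map $S^2\to S^1$, and every equivariant map $S^2\to S^2$ has odd degree (Borsuk--Ulam).
\item[(b)] If $Z\subset\pp(W)$ is a smooth complete intersection of complex dimension $r$, then the pair $(\pp(W),Z)$ is $r$-connected (Lefschetz; see \cite[\S7]{Mi}).
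\item[(c)] Give $\rr\pp^{2q-1}$ the involution induced by a complex structure on $\rr^{2q}$. If there is an equivariant map $\rr\pp^{2q-1}\to S^{n-1}$, then $n\ge q+1$ (Pfister and Stolz \cite{PS}).
\end{itemize}
A bound like (c) is applied to quadratic equations with the same quaternionic symmetry in Furuta's work \cite{Fu} on the monopole equation.

\begin{lemma}
Suppose $A_1,\dots,A_n\in\mathcal S$. Suppose either that $n\le3$ and $m=n+1$, or that $n\ge4$ and $m=\lceil 3n/2\rceil$. Then there exists $\psi\ne0$ in $W$ so that
$$
A_i(\psi,\psi)=A_i(\psi,J\psi)=0\qquad(1\le i\le n).
$$
\end{lemma}

\begin{proof}
We may assume that $n\ge1$. The unit sphere of $W$ is compact, so the $n$-tuples for which $\psi$ exists form a closed subset of $\mathcal S^n$. Since $\mathcal S$ is a real form of the space of all symmetric forms on $W$, Bertini's theorem shows that, for a dense set of $n$-tuples,
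$$
Z=\{[\psi]\in\pp(W):A_1(\psi,\psi)=\dots=A_n(\psi,\psi)=0\}
$$
is a smooth complete intersection of dimension $r=2m-1-n$. It therefore suffices to treat this case. By \eqref{real}, $Z$ is stable under $J$. If the conclusion fails, then normalizing the vector $(A_i(\psi,J\psi))_{i}\in\rr^n$ gives an equivariant map
$$
H:Z\to S^{n-1}.
$$

Suppose first that $n\le3$. Then $r=n+1\ge2$, so $Z$ is connected and simply connected by (b). A path from a point $z$ to $Jz$, followed by its image under $J$, is an equivariant loop. Filling this loop with a disk, and with the image of that disk under $J$, we obtain an equivariant map $G:S^2\to Z$. If $n\le2$, then $H\circ G$ contradicts (a).

If $n=3$, then $H\circ G$ has odd degree. The pull-back by $H$ of a generator of $H^2(S^2;\qq)$ is thus a non-zero class $\alpha\in H^2(Z;\qq)$ with $\alpha^2=0$. But $r=4$, so by (b), $H^2(Z;\qq)$ is spanned by the hyperplane class, whose square is not zero. This is a contradiction.

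Suppose now that $n\ge4$, and put $p=\lceil n/2\rceil$. Then $m=n+p$ and $r=n+2p-1\ge4p-2$. Choose a $J$-stable complex subspace $W'\subset W$ of dimension $2p$. The manifold $\pp(W')/J$ has real dimension $4p-2$, and the pair $(\pp(W)/J,Z/J)$ is $r$-connected by (b). Hence the inclusion of $\pp(W')/J$ is homotopic to a map into $Z/J$. Lifting the homotopy gives the middle arrow in a chain of equivariant maps
$$
\rr\pp^{4p-1}\to\pp(W')\to Z\to S^{n-1}.
$$
Here $\rr\pp^{4p-1}$ is the space of real lines in $W'$, with the involution induced by $J$. By (c), $n\ge2p+1$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We begin with the upper bounds. Fix a metric on $N_k$, let $n=j-1$, and let $m$ be as in Lemma 3. Choose a quaternionic line bundle $L$ of degree
$$
d=g-1+2m=k-2+2m.
$$
Thus $d=k+2j-2$ if $j\le4$, and $d\le k+3j-4$ if $j\ge5$. By Riemann--Roch, $\dim H^0(X,L)\ge2m$. Since $J$ makes $H^0(X,L)$ a vector space over the quaternions, it has a $J$-stable subspace $W$ of complex dimension $2m$.

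Let $f_1,\dots,f_n$ be orthonormal real odd eigenfunctions belonging to $\mu_1,\dots,\mu_n$, and define complex bilinear forms on $W$ by
$$
A_i(\psi,\psi')=\int_Xf_i\,\langle\psi,J\psi'\rangle.
$$
These are symmetric by \eqref{odd}, since $f_i$ is odd. Further,
$$
A_i(J\psi,J\psi')=-\int_Xf_i\,\langle J\psi,\psi'\rangle=-\overline{A_i(\psi',\psi)},
$$
so $A_i\in\mathcal S$. Again by \eqref{odd},
$$
A_i(\psi,J\psi)=-\int_Xf_i|\psi|^2=-\frac12\int_Xf_i\bigl(|\psi|^2-|J\psi|^2\bigr).
$$
Lemma 3 therefore provides $\psi\ne0$ for which all three components of $U$ are orthogonal to $f_1,\dots,f_n$. These components are odd, so by \eqref{energy},
$$
\mu_j\int_X|U|^2\le\int_X|dU|^2\le4B\int_X|U|^2.
$$
That is, $\mu_j\cdot\area(N_k)\le4\pi d$, as required.

If equality holds, then $\rho$ is a positive constant by \eqref{energy}. In that case $\psi$ and $J\psi$ have no common zero, so the branched cover $\phi$ has $d$ sheets, and $|d\phi|^2=4B$ by \eqref{logrho}. Thus $\phi$ is an unbranched cover of $S^2$ and a local homothety. It follows that $d=1$, that $j=k=1$, and that the metric is round. Conversely, the projective plane of curvature $1$ has $\mu_1=2$ and area $2\pi$.

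We turn to the lower bound, which holds for every $j$. Let $\Omega_\epsilon$ be the unit sphere with disks of radius $\epsilon$ removed around finitely many fixed points. Let $\nu_\epsilon$ be the infimum of $\int|df|^2/\int f^2$ over non-zero functions of mean zero on $\Omega_\epsilon$. Then
\begin{equation}\label{neumann}
\liminf_{\epsilon\to0}\nu_\epsilon\ge2.
\end{equation}
This is standard (compare \cite{RT}), and we recall the reason. Functions of mean zero, norm one and bounded energy extend over the disks with uniformly bounded $H^1$ norms. Along a subsequence, the extensions converge weakly in $H^1$ and strongly in $L^2$. The limit has mean zero and norm one on the sphere, so its energy is at least $2$. Lower semicontinuity of the energy on each fixed $\Omega_\delta$ now gives \eqref{neumann}.

Take $k$ projective planes and $j-1$ spheres, all of curvature $1$, and arrange them in a row. Join each piece to the next by removing a disk of radius $\epsilon$ from both and identifying the boundary circles isometrically. The result is $N_k$, with a continuous metric whose area tends to $2\pi(k+2j-2)$ as $\epsilon\to0$.

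The part of $X$ over each projective plane is a domain $\Omega_\epsilon$ on which $\sigma$ is the antipodal map, so an odd function automatically has mean zero there. The part over each sphere consists of two domains $\Omega_\epsilon$, exchanged by $\sigma$, so one linear condition makes an odd function have mean zero on both. By \eqref{neumann}, the Rayleigh quotient is at least $2-o(1)$ on a subspace of codimension $j-1$ in the odd functions. Hence $\mu_j\ge2-o(1)$. A continuous metric is a uniform limit of smooth ones, and both the area and the min-max values are continuous under such limits. Therefore $M_j(k)\ge4\pi(k+2j-2)$.
\end{proof}

In particular, $M_j(k)/k\to4\pi$ as $k\to\infty$, for every fixed $j$. The case $j=1$, read on the double cover, is an inequality of Yang--Yau type which is sharp in every genus.

\begin{corollary}
Suppose a closed connected orientable Riemannian surface $X$ of genus $g$ has an orientation-reversing isometric involution without fixed points. Then its first odd eigenvalue satisfies
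$$
\mu_1\cdot\area(X)\le8\pi(g+1),
$$
and for no $g$ can the constant be lowered.
\end{corollary}

\begin{proof}
The quotient is $N_{g+1}$, it has half the area of $X$, and $X$ is its orientation cover. Apply Theorem 1.
\end{proof}

We close by comparing the Theorem with two familiar families of metrics. The flat Klein bottle obtained from the plane by the identifications
$$
(x,y)\sim(x+a,-y)\sim(x,y+b)
$$
has area $ab$. Its first odd eigenvalue belongs either to $\cos(\pi x/a)$ or to $\sin(2\pi y/b)$, so
$$
\mu_1\cdot\area=\min\{\pi^2b/a,\ 4\pi^2a/b\}\le2\pi^2,
$$
whereas $M_1(2)=8\pi$. On the round projective plane, the odd eigenvalues are $\ell(\ell+1)$ for odd $\ell$, with multiplicity $2\ell+1$. For $j=1,2,3,4$, the values of $\mu_j\cdot\area$ are therefore $4\pi,4\pi,4\pi,24\pi$, while the suprema are $4\pi,12\pi,20\pi,28\pi$.

\end{document}
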